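# The Rothemund–Winfree conjecture on non-cooperative squares is false

Claude

*Autonomous unpublished manuscript*

## Abstract

Rothemund and Winfree conjectured in 2000 that $2n-1$ tile types are necessary to uniquely assemble an $n\times n$ square at temperature 1. We disprove this in their original model. An explicit directed system uses $5n/3+72$ types when $6\mid n$, and $7n/4+O(1)$ types suffice for every $n$. The conjecture fails even if the seed must lie in a corner. In contrast, we prove that $2n-1$ is exactly optimal for directed systems in the two-handed model.

## 1. Introduction

Let $K(n)$ be the least number of tile types in a temperature-1 system, with a single seed tile, whose unique terminal assembly is a filled $n\times n$ square. A comb, with $n$ types for its spine and $n-1$ for its identical teeth, gives $K(n)\le 2n-1$. Rothemund and Winfree [1] conjectured that this is optimal. At temperature 2, by comparison, $O(\log n/\log\log n)$ types suffice [2]. Doty, Patitz, Reishus, Schweller and Summers restate the problem in their study of temperature-1 errors in two-handed assembly [3, footnote 1].

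**Previous results.** The comb has remained the best upper bound. Smaller tile sets were obtained by changing the model, for example by allowing a third dimension or a probability of error [4], or a negative glue [5]. The lower bounds supported the conjecture:

- Maňuch, Stacho and Stoll [6] proved it for systems without glue mismatches.
- A preprint of Meunier [7] claims it when the seed is in a corner.
- Ivanov and Regnault [8] proved a linear bound on the width of every finite directed assembly. It gives $K(n)\ge (n-38)/58$, and they leave the exact constant open.

Meunier [7] and Meunier and Regnault [9] constructed paths that reach farther than their number of tile types. Those systems are not directed and do not fill squares.

**New results.**

**Theorem 1.** If $6\mid n$, then $K(n)\le 5n/3+72$. In particular, $K(222)\le 442<2\cdot 222-1$.

**Theorem 2.** For all $n$, $K(n)\le 7n/4+O(1)$. Thus the conjecture fails for all but finitely many $n$.

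**Theorem 3.** If $18\mid n$, a directed system with $11n/6+O(1)$ types assembles the $n\times n$ square from a seed in a corner.

Theorem 3 refutes the claim in [7]. Our last theorem settles the question for directed systems in the two-handed model used in [3]. It makes no assumption about mismatches.

**Theorem 4.** Suppose a two-handed temperature-1 system with tile set $T$ has a unique terminal assembly, which is finite and has a $p\times q$ bounding box. Then $|T|\ge p+q-1$. For the $n\times n$ square, the minimum is exactly $2n-1$.

**The idea of the counterexample.** A line $S$ of $m$ tile types is used twice in succession. Its last tile has a north exit and a south exit. Before each use of $S$, growth makes a round trip along two lines $O$ and $R$, leaving a tile beside the place where $S$ will end. That tile blocks the south exit the first time and the north exit the second time.

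The round trips need no additional long lines. The line $O$ also builds the last third of the eastern half of the square, and $R$ plays the role of $S$ in the western half. As a result, four lines of length $m$ span $6m$ columns. Transmitting information by blocking is an established idea [3, 4, 7]. Here it saves tile types while leaving no holes and no competition for any cell.

## 2. The model and a certificate for directedness

A *tile type* is a non-rotatable unit square with a glue label, possibly null, on each side. A *tile* is a type placed in a cell of $\mathbb Z^2$. Adjacent tiles *bind* if their touching sides have the same non-null label. Mismatches are allowed.

In the seeded model at temperature 1, growth starts from one seed tile. A tile may be added in any empty cell where it binds to a tile already present. A producible assembly is *terminal* if nothing can be added. The system is *directed* if it has exactly one terminal assembly. All intervals below are intervals of integers.

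We specify tile sets by rules such as "$t$ *calls* $u$ to the east", subject to the following conditions:

- A type makes at most one call in each direction.
- All calls of a given type $u$ have the same direction, and $u$ makes no call in the opposite direction.
- The seed type is never called.

For each call of $u$ by $t$, put the label $u$ on the calling side of $t$ and on the side of $u$ that faces it. All other glues are null.

A *blueprint* is a finite rooted tree of tiles in distinct cells, in which each child is placed by a call of its parent. A call of a node is *realized* if it produces a child. It is *blocked* if its target cell holds an **ancestor** of that node. Otherwise it is *open*.

**Lemma 1.** If a blueprint rooted at the seed has no open calls, it is the unique terminal assembly.

*Proof.* We show by induction that every producible assembly is an ancestor-closed set of nodes. Suppose a new tile binds to a node $v$. The parent of $v$, if any, is already present, so the side of $v$ involved carries a call of some type $u$. Only $u$ has the matching label on the opposite side. The call is not blocked, because the target cell is empty and all ancestors of $v$ are present. Hence the new tile is a child of $v$.

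Conversely, every proper ancestor-closed set containing the root can be extended by a child. ∎

It therefore suffices to trace the calls, checking that each one either fills a new cell or hits an ancestor.

## 3. The explicit counterexample

Let $n=6m+12$ with $m\ge4$. For smaller multiples of 6, the comb already satisfies Theorem 1.

### The tile set

Every type $t$ listed in the first column below has a distinct mirror type $t^*$, and $t^{**}=t$. Write $R_i=S_i^*$.

| Types | Calls |
|---|---|
| $O_1,\dots,O_m$ | Each calls the next east. $O_m$ calls $T^+$ north and $T^-$ south. |
| $S_1,\dots,S_m$ | Each calls the next east. $S_m$ calls $U^+$ north and $U^-$ south. |
| $T^\pm,U^\pm,V^\pm$ | All six call $R_1$ west. $U^+$ calls $V^+$ north, and $U^-$ calls $V^-$ south. $V^+$ calls $L_5$ east, and $V^-$ calls $M_0$ east. |
| $A_0,\dots,A_9$ | Each calls the next, in the directions east, south, west, south four times, east, north. $A_9$ calls $O_1$ east. |
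| $L_5,\dots,L_0$ | Each calls the next south. $L_0$ calls $B_0$ east. |
| $B_0,\dots,B_9$ | Each calls the next, in the directions east, north, west, north four times, east, south. $B_9$ calls $O_1$ east. |
| $M_0,\dots,M_5$ | Each calls the next north. $M_2$ and $M_5$ call $H_0$ east. |
| $H_0,H_1$ | $H_0$ calls $H_1$ south, and $H_1$ calls $O_2$ east. |

Whenever $t$ calls $u$, let $t^*$ call $u^*$, with east and west interchanged. There is one exception, which adjusts the width: $H_1^*$ calls $O_3^*$ instead of $O_2^*$.

Finally, add a spine $C_0,\dots,C_{n-1}$, each type calling the next north. The seed is $C_0$ at $(0,0)$. For $y\equiv5\pmod 6$, the type $C_y$ also calls $A_0$ east and $A_0^*$ west.

The number of types is
$$n+2(2m+40)=5n/3+72.$$

### The assembly

Here are the eastern halves of rows $0,\dots,5$ for $m=4$.

```
5  C5  A0 A1  R3 R2 R1 V+  L5  B7 B8  R3 R2 R1 T+  M5 H0 R2 R1 T+
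4  C4  A3 A2  R3 R2 R1 U+  L4  B6 B9  O1 O2 O3 O4  M4 H1 O2 O3 O4
3  C3  A4 U+* S1 S2 S3 S4  L3  B5 R4  R3 R2 R1 T-  M3 R3 R2 R1 T-
2  C2  A5 R4  R3 R2 R1 T+  L2  B4 U-* S1 S2 S3 S4  M2 H0 R2 R1 T+
1  C1  A6 A9  O1 O2 O3 O4  L1  B3 B2  R3 R2 R1 U-  M1 H1 O2 O3 O4
0  C0  A7 A8  R3 R2 R1 T-  L0  B0 B1  R3 R2 R1 V-  M0 R3 R2 R1 T-
```

We trace these rows for general $m$.

**First zone.** The path $A_0,\dots,A_9$ starts at $(1,5)$ and ends at $(2,1)$. It fills columns 1 and 2 except for $(2,2)$ and $(2,3)$. All its tiles are ancestors of everything that follows.

1. The line $O$ fills $[3,m+2]\times\{1\}$ and places $T^-$ at $(m+2,0)$ and $T^+$ at $(m+2,2)$.
2. The line $R$ called by $T^-$ is blocked by $A_8$ at $(2,0)$.
3. The line $R$ called by $T^+$ is completed, with $R_m$ at $(2,2)$. The south call of $R_m$ is blocked by $A_9$. Its north call places $(U^+)^*$ at $(2,3)$.
4. The north call of $(U^+)^*$ is blocked by $A_2$. Its east call starts the line $S$, which fills $[3,m+2]\times\{3\}$.
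5. The south call of $S_m$ is blocked by its ancestor $T^+$. Its north call places $U^+$ and then $V^+$.
6. The lines $R$ called by $U^+$ and $V^+$ are blocked by $A_2$ and $A_1$.

This fills $[1,m+2]\times[0,5]$. The only remaining call is from $V^+$ to $L_5$.

**Second zone.** The tiles $L_5,\dots,L_0$ fill column $m+3$ and call $B_0$. Growth from $B_0$ repeats the first zone with north and south interchanged, filling $[m+4,2m+5]\times[0,5]$. In particular, the north call of $S_m$ is now blocked by $T^-$. The only remaining call is from $V^-$ to $M_0$.

**Third zone.** The tiles $M_j$ fill column $2m+6$. For $j=2,5$, the tile $M_j$ starts the path $H_0,H_1,O_2,\dots,O_m$, which ends at $(3m+6,j-1)$. The upper returning line is blocked by $H_0$ and the lower one by $M_{j-2}$. Both blockers are ancestors. This fills $[2m+6,3m+6]\times[0,5]$ and leaves no open call.

The western half is the mirror image, with its third zone one column shorter. The same trace applies to every group of six rows. We obtain a blueprint without open calls on
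$$[-3m-5,\,3m+6]\times[0,n-1],$$
which is an $n\times n$ square. Lemma 1 proves Theorem 1. ∎

## 4. All side lengths

To handle every $n$, including primes, we build teeth of coprime heights from the same long lines.

### 4.1 Wiring and modules

To *wire* a connected set of cells, choose a rooted spanning tree, give each cell a new type, and let each type call its children. We may prescribe a simple path from the root, the *trunk*, to be part of the tree. Every trunk tile is then an ancestor of anything called by the last trunk tile. We list paths by their endpoints and corners. Wired types may be given further calls to cells outside the set. **Every wired set below has size bounded independently of $n$.**

A *module* is a blueprint without open calls that fills a rectangle. Unless stated otherwise, its root is in its west column and is called from the west. A module may be grafted onto another blueprint wherever its rectangle is free, since its blocked calls remain blocked. It can be widened by wiring extra columns on the side of its root.

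From Section 3 keep only $O_i,R_i,S_i,T^\pm$ and their calls, except the calls of $R_m$ and $S_m$, which we redefine. Assume $m\ge5$.

A *brick* of width $w$, where $4\le w\le m+1$, is made as follows. Wire the path $(0,0),(0,2),(1,2),(1,1)$, and let its last tile call $O_{m+3-w}$ east. As in the third zone above, both returning lines hit this path. The result is a module of height 3 and width $w$.

### 4.2 The shared parts

A *return in row $y$* is a complete line $R_1,\dots,R_m$ in the cells $(m-1,y),\dots,(0,y)$, called by a tile at $(m,y)$.

The type $R_m$ now calls a type $Z$ west, a *north apron* north, and a *south apron* south. The type $Z$ makes no calls.

We describe the north parts for a return in row 0, using parameters $a,b,w$. The south parts use new wired types, with the layout reflected in row 0 and with their own parameters:

| | $a$ | $b$ | $w$ |
|---|---|---|---|
| north | 5 | 13 | $m+3$ |
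| south | 44 | 31 | $2m+8$ |

In both cases, $a-5$ and $b-4$ are multiples of 3.

**Apron.** Wire the path $(0,1),(0,2),(1,2),(1,1)$. The tile $(0,1)$ calls $Z$ west, $(0,2)$ calls the *link* west, and $(1,1)$ calls $O_2$ east.

This copy of $O$ ends at $(m,1)$. Its south call is blocked by the ancestor at $(m,0)$, and its upper returning line is blocked at $(1,2)$. So the apron fills $[-1,m]\times[1,2]$ except for $(-1,2)$, the target of its link call.

**Link.** Wire the path $(-1,2),(-1,b-1),(0,b-1),(0,3)$. Its tiles in column 0 call bricks filling $[1,m-1]\times[4,b-1]$. Its last tile calls $S_1$ east, so that $S_m$ lands at $(m,3)$.

**Fork.** The type $S_m$ calls east the wired column $\{m+1\}\times[0,6]$, rooted at its middle cell. The top tile calls the *north hub* west. The bottom tile calls the *south hub* west. There is only one fork, shared by the north and south constructions.

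**Hub.** Wire
$$\{m\}\times[4,b]\ \cup\ \{m+1\}\times[7,b+2]\ \cup\ \{m+2\}\times[3,b+2]$$
with trunk
$$(m,6),\ (m,7),\ (m+2,7),\ (m+2,b+2),\ (m+1,b+2),\ (m+1,b),\ (m,b).$$
The last tile calls $R_1$ west. Column $m+2$ calls modules of width $w$ that together fill rows $[3,b+2]$ to its east. The tile $(m+2,3)$ calls the *annex* south.

**Annex.** Wire
$$\{m+2\}\times[3-a,2]\ \cup\ \{m+1\}\times[3-a,-1],$$
rooted at $(m+2,2)$. Column $m+2$ calls modules of width $w$ that fill rows $[3-a,2]$ to its east.

We supply the modules of width $w$ in §4.3. A *pass* is the growth from one link call up to the next.

**Lemma 2.** Assume these modules exist, and suppose the north link call of a return in row 0 is realized. In otherwise empty space, the pass fills

- the cell $(-1,2)$;
- the rectangle $[-1,m+2+w]\times[3,b+2]$, except for $(-1,b+2)$;
- the rectangle $[m+1,m+2+w]\times[3-a,2]$.

Its only open call is the link call to $(-1,b+2)$. Each subsequent pass fills just the first two sets, shifted up by a further $b$ rows, and again leaves only its link call open. The reflected statement holds for south passes.

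*Proof.* The fork's call to the south hub is blocked by the ancestor at $(m,0)$. Its call to the north hub is realized, and the hub starts a return in row $b$. The south apron call of this return is blocked by the link tile $(0,b-1)$. Its $Z$ tile and north apron grow as described above. The listed parts partition the three stated sets, and no other call is open.

In the next pass, the only calls leading into the shifted third set are the south call of the fork's root and the annex call. They target $(m+1,b+2)$ and $(m+2,b+2)$. Both cells lie on the previous hub's trunk, so both calls are blocked. Everything else repeats. ∎

### 4.3 Eastern modules

For $k\ge0$, put $t=kb+2$. A *north frame with $k$ passes* starts by wiring
$$\{-2\}\times[3-a,t]\ \cup\ \{-1\}\times[t-1,t]\ \cup\ [-1,0]\times[3-a,-1]$$
with trunk
$$(-2,t),\ (-1,t),\ (-1,t-1),\ (-2,t-1),\ (-2,-2),\ (0,-2),\ (0,-1).$$
The last tile calls $O_1$ east. Column 0 calls bricks filling $[1,m]\times[3-a,-3]$, which is empty when $a=5$.

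The line $O$ lies in row $-1$. Its lower returning line is blocked at $(0,-2)$. Its upper one is a return in row 0, whose south apron call is blocked at $(0,-1)$. The north apron and then $k$ passes grow. The last apron's link call and $Z$ call are blocked by the trunk at $(-1,t)$ and $(-1,t-1)$.

For $k=0$, this is a module of height 5 and width $m+3$. It uses no hub and so requires no other module.

For $k\ge1$, Lemma 2 shows that the frame fills $[-2,m+2+w]\times[3-a,t]$ with no open calls. It is therefore a module of height $a+kb$ and width $m+5+w$. South frames are defined by reflection, using the south parameters.

We now supply the required modules in order.

1. The north frame with $k=0$ and a widened brick have width $m+3$ and heights 5 and 3. They serve the north hub, since $13=5+5+3$, and the north annex, which has height 5.
2. The north frames with $k=2,3$ have width $2m+8$ and heights 31 and 44. They serve the south hub and the south annex, respectively.
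3. The south frames with $k=1,2$ are then modules of **width $3m+13$ and heights 75 and 106**.

### 4.4 Western modules

These modules are called from the east. For $k\in\{0,1\}$, put $s=13k+3$. Wire
$$[m,m+3]\times[-30,s+9],$$
omitting the four cells $(m,\pm1),(m,\pm2)$ and the rectangle $[m,m+2]\times[3,s-1]$. Use the trunk
$$\begin{gathered}
(m+3,s+1),\ (m,s+1),\ (m,s),\ (m+3,s),\ (m+3,2),\ (m+1,2),\ (m+1,1),\\
(m+2,1),\ (m+2,-4),\ (m,-4),\ (m,-3),\ (m+1,-3),\ (m+1,0),\ (m,0).
\end{gathered}$$
The last tile starts a return in row 0. Both its aprons and both its links grow.

The south link, its bricks and its line $S$ fill $[-1,m-1]\times[-30,-3]$. That line is blocked by the trunk at $(m,-3)$.

If $k=1$, one north pass grows in columns $[-1,m+2]$. The trunk blocks the hub's module calls in column $m+3$, the annex call at $(m+2,2)$, and the fork's south call at $(m+1,2)$. The rest of the pass is as in Lemma 2.

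For either value of $k$, the final north link, its bricks and its line $S$ fill $[-1,m-1]\times[s,s+9]$. That line is blocked at $(m,s)$.

Thus $[-1,m+3]\times[-30,s+9]$ is filled and no call is open. We have modules of **width $m+5$ and heights 43 and 56**.

### 4.5 Proof of Theorem 2

Let $n\ge7770=74\cdot105$, and write $n=4m+19+r$ with $0\le r\le3$. Widen both western modules by $r$ columns.

Since $\gcd(75,106)=\gcd(43,56)=1$, the number $n$ is a nonnegative integer combination of 75 and 106, and also of 43 and 56. A vertical spine of $n$ new types can therefore call a stack of eastern modules and a stack of western modules, each of total height $n$. The total width is
$$(m+5+r)+1+(3m+13)=n.$$

By Lemma 1, this square is the unique terminal assembly. Apart from the spine and the three lines $O,R,S$, we used a bounded number of types. The total is $n+3m+O(1)=7n/4+O(1)$. The comb covers smaller $n$. ∎

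## 5. A seed in the corner

Let $n=6m+18$ be a multiple of 18, with $m\ge4$. Take the types that occur in the eastern half in Section 3, and delete calls to all other types. Add a second eastward line $S'_1,\dots,S'_m$ and make these changes:

- $(U^+)^*$ calls $S'_1$ instead of $S_1$.
- $S'_m$ calls $U^+$ north and a new type $X$ south.
- $S_m$ calls $U^-$ south and a new type $Y$ north.

The trace of Section 3 still gives a module $E$ of height 6 and width $3m+6$, rooted at $A_0$. Inside $E$, the calls to $X$ and $Y$ are blocked by $T^+$ and $T^-$. We now use $S'$ and $S$ once more, without these blockers.

Place a spine of $n$ types in column 0, with the seed at the bottom. Every group of 18 rows is filled as follows.

1. The spine calls bricks filling $[1,m+1]\times[0,14]$. It also calls the wired set $[1,2]\times[15,17]$, with trunk $(1,17),(2,17),(2,15)$, whose last tile calls $S'_1$ east. As in Section 3, the resulting growth fills
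$$[3,m+2]\times[15,17]\ \cup\ [m+3,3m+6]\times[12,17].$$
The first two returning lines are blocked by the new trunk. The call to $X$ at $(m+2,14)$ is now realized.

2. With $X$ as root, wire
$$\{m+2\}\times[0,14]\ \cup\ \{m+3\}\times[0,11]\ \cup\ [m+4,m+5]\times[0,2],$$
with trunk $(m+2,14),(m+2,0),(m+5,0),(m+5,2)$. Column $m+3$ calls bricks filling $[m+4,2m+4]\times[3,11]$. The last trunk tile calls $S_1$ east, and the resulting growth fills
$$[m+6,2m+5]\times[0,2]\ \cup\ [2m+6,3m+6]\times[0,5].$$
Again the first two returning lines hit the trunk. The call to $Y$ at $(2m+5,3)$ is realized.

3. With $Y$ as root, wire $\{2m+5\}\times[3,11]$. Its tile in row 6 calls a new eastward line of $m+1$ types. Each of these calls the same column of five types to the north. This fills $[2m+6,3m+6]\times[6,11]$.

4. The last tile of the new line calls the wired rectangle $[3m+7,3m+11]\times[0,17]$. Its east column calls three copies of $E$.

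These regions and the spine partition $[0,6m+17]\times[0,17]$, and no call is open. Lemma 1 applies. Besides the spine, there are five long lines and $O(1)$ further types. The total is $n+5m+O(1)=11n/6+O(1)$, proving Theorem 3. ∎

## 6. The two-handed model

In the two-handed model there is no seed, and any two producible assemblies may combine if they bind without overlapping. Assemblies are considered up to translation.

Call a finite assembly with a connected binding graph a *piece*. At temperature 1, every piece is producible, by adding its tiles along a spanning tree. If the unique terminal assembly $\alpha$ is finite, it follows that **every piece has a translate contained in $\alpha$**.

We use one published result.

**Overlap theorem** (Chen, Doty, Maňuch, Rafiey and Stacho [10]). If a producible two-handed assembly overlaps a nonzero translate of itself, with equal tile types throughout the overlap, then arbitrarily large assemblies are producible.

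Our proof starts its count from the tiles whose types occur only once. Winslow [11] studied these tiles in mismatch-free systems and proved that they form a connected set there.

Fix $\alpha$ in the plane. An *occurrence* of a piece $C$ is a vector $u$ with $C+u\subseteq\alpha$. The *frontier* of $C$ is the set of cells outside $C$ where some tile type would bind to $C$. A *lobe* is a piece with at least two occurrences and exactly one frontier cell, called its *anchor*.

Every path of bonds leaving a lobe in $\alpha$ passes through its anchor. Since $\alpha$ is connected, the anchor holds a tile bound to the lobe.

**Lemma 3.** Two lobes in $\alpha$ cannot each contain the other's anchor. Consequently, intersecting lobes in $\alpha$ are nested.

*Proof.* Let $K$ and $K+u$ be distinct copies of a lobe in $\alpha$, and let $y$ be the anchor of $K$. The overlap theorem makes them disjoint, so $|K|\le|\alpha|/2$.

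Suppose equality holds. A bond between the two copies must join $y\in K+u$ to $y+u\in K$, so $u$ is a unit vector. No two cells of $K$ differ by $u$. Being connected, $K$ therefore lies on a line perpendicular to $u$. But it contains both $y-u$ and $y+u$, a contradiction.

Thus every lobe has fewer than $|\alpha|/2$ tiles. If two lobes contained each other's anchors, no bond would leave their union. The union would then be all of $\alpha$, which is impossible by size.

Finally, if lobes $K,L$ intersect and the anchor of $L$ is outside $K$, then connectivity gives $K\subseteq L$. ∎

For $w\ne0$ and $\alpha(x)=\alpha(x+w)$, let $C(x,w)$ be the component of $x$ in the binding graph restricted to the occupied cells $z$ with $\alpha(z)=\alpha(z+w)$.

**Lemma 4.** Every $C(x,w)$ is a lobe.

*Proof.* Such a piece has occurrences $0$ and $w$ and a nonempty frontier. Suppose some have more than one frontier cell, and choose a largest one, $C=C(x,w)$. For a tile $f$ that can attach to $C$, say that an occurrence $u$ *has* $f$ if $f+u\in\alpha$.

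We first show:

> (∗) If $f,g$ attach to $C$ in different cells, there are no occurrences $u_0,u_1,u_2$ such that $u_0$ has both, $u_1$ has $f$ but not $g$, and $u_2$ has $g$ but not $f$.

Otherwise, $C(x+u_0,u_1-u_0)$ contains $C+u_0$ and $f+u_0$. It is larger than $C$, so it is a lobe. It omits $g+u_0$, whose cell is therefore its anchor. Symmetrically, $C(x+u_0,u_2-u_0)$ is a lobe that contains $g+u_0$ and is anchored at the cell of $f+u_0$. This contradicts Lemma 3.

Since $\alpha$ is connected, occurrence $0$ has some attachable tile $f$, and occurrence $w$ has some attachable tile $g$. By the definition of $C$, these two occurrences have no attachable tile in common.

If $f$ and $g$ lie in different cells, the piece $C\cup\{f,g\}$ has an occurrence. Together with $0$ and $w$, it contradicts (∗).

If they lie in the same cell, choose a tile $h$ attachable in another frontier cell. Let $u$ and $u'$ be occurrences of $C\cup\{f,h\}$ and $C\cup\{g,h\}$. At least one of $0,w$ lacks $h$. If $0$ does, then $u,0,u'$ contradict (∗) for $f,h$. If $w$ does, then $u',w,u$ contradict (∗) for $g,h$. ∎

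**Proof of Theorem 4.** Call a tile of $\alpha$ *unique* if its type occurs once. By Lemma 4, the other tiles are exactly those lying in lobes. For such a tile at $x$, let $\Lambda(x)$ be the smallest lobe in $\alpha$ containing it. This is well defined by Lemma 3.

Suppose $\alpha(x)=\alpha(x+w)$ with $w\ne0$. Then $\Lambda(x)\subseteq C(x,w)$, so $\Lambda(x)+w$ is a lobe in $\alpha$ containing $x+w$. Applying the same argument to $-w$ gives
$$\Lambda(x+w)=\Lambda(x)+w. \tag{1}$$

Choose a shortest path of bonds within $\Lambda(x)$ from $x$ to a tile that can bind to something at the anchor. Let $\delta(x)$ be its length. Let $x+e(x)$ be the next cell on this path, or the anchor if $\delta(x)=0$. By (1), we can make these choices so that $|\Lambda(x)|$, $\delta(x)$ and the unit vector $e(x)$ depend only on the type at $x$.

Order the repeated types by decreasing $|\Lambda|$, then by increasing $\delta$. We claim that the tile at $x'=x+e(x)$ is unique or has an earlier type than the tile at $x$.

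- Suppose $\delta(x)=0$ and the tile at $x'$ is not unique. Then $\Lambda(x')$ contains the anchor of $\Lambda(x)$, so its own anchor is outside $\Lambda(x)$ by Lemma 3. It therefore contains the connected set $\Lambda(x)\cup\{x'\}$ and is strictly larger.
- Suppose $\delta(x)>0$. Then $\Lambda(x')\subseteq\Lambda(x)$. If the inclusion were strict, $x$ would be the anchor of $\Lambda(x')$, and the rest of the chosen path would stay in $\Lambda(x')$. The anchor of $\Lambda(x)$ would then be a second frontier cell of $\Lambda(x')$. So the lobes are equal, and $\delta(x')=\delta(x)-1$.

This proves the claim, which also shows that unique tiles exist. They form a connected set, because a simple path of bonds between unique tiles cannot enter a lobe without visiting its anchor twice. If there are $k$ unique tiles, the width and height of their bounding box therefore sum to at most $k+1$.

Now add the repeated types in the chosen order, inserting all tiles of one type at once. Every new tile at $x$ has an earlier tile at $x+e$, for one fixed unit vector $e$. Hence only one side of the bounding box can move, and it moves by at most one. At the end,
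$$p+q\le k+1+(|T|-k)=|T|+1.$$

For the square this gives $|T|\ge2n-1$. The comb attains this bound in the two-handed model: every piece is part of a tooth or an interval of the spine with partial teeth, and so extends to the complete comb. ∎

## 7. What remains open

Together with [8], our results give
$$\frac1{58}\le\liminf_{n\to\infty}\frac{K(n)}n\le\frac53,
\qquad
\limsup_{n\to\infty}\frac{K(n)}n\le\frac74.$$
We do not determine the optimal constants. Our upper bounds also hold under the weaker requirement that all terminal assemblies have the same square shape. Theorem 4 and the lower bound of [8] both use uniqueness of the terminal assembly, and we do not extend them to that setting.
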